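\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title[Sharp asymptotic stability for the TT model]{Sharp asymptotic stability for the Toner--Tu model of flocking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eo}{{\rm e}_1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}
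\allowdisplaybreaks

\begin{abstract}
We study the ordered steady state of the Toner--Tu (TT) model and of its parabolic-parabolic variant in $\R^d$, $d\ge2$. We prove that it is asymptotically stable under perturbations which are bounded in $H^m$, $m>d/2$, and small only in $L^\infty$. For the TT model, the threshold $m>d/2$ is sharp. If the perturbation also lies in $\dot B^{-s}_{2,\infty}$ with $0<s\le d/2$, with no smallness in that space, we obtain the optimal decay rates up to the highest derivative, with matching lower bounds. These rates fail for every $s>d/2$. In two dimensions the size of the perturbation in $L^2$ is critical, and we handle it by adding cubic corrections and a wave interaction potential to the energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bird flocks, bacterial suspensions and motor-driven filaments consist of units that propel themselves, and local alignment between these units can produce collective motion on large scales. Vicsek et al. \cite{Vic} observed this in a particle model, and Toner and Tu \cite{TT95,TT98} formulated the corresponding hydrodynamic equations. A basic question about these equations is which perturbations of a uniformly moving flock die out, and how fast.

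We consider the deterministic system
\begin{equation}\label{TT}
\begin{split}
&v_t+\lambda v\cdot\nabla v+\nabla P(\rho)=\alpha v-\beta|v|^2v+D_1\nabla\dv v+D_2\Delta v+D_L(v\cdot\nabla)^2v,\\
&\rho_t+\dv(\rho v)=\kappa\Delta\rho
\end{split}
\end{equation}
for the velocity $v$ and the density $\rho>0$ in $\R^d$, $d\ge2$. Here $\lambda\in\R$, $\alpha,\beta,D_2>0$, $D_1,D_L,\kappa\ge0$, and $P\in C^\infty(0,\infty)$. The Toner--Tu (TT) model is the case $\kappa=0$, $D_L>0$. The case $\kappa>0$, $D_L=0$ describes actin filaments \cite{Gow} and is called the Parabolic-Parabolic Toner--Tu (PPTT) model in \cite{CKL}.

The ordered states are the constants $(\rho_s,v_s)$ with $|v_s|^2=\alpha/\beta$, and we assume $P'(\rho_s)>0$. After a scaling and a rotation, we may take $\alpha=\beta=\rho_s=1$ and $v_s=\eo$. We write
\[
\sigma=P'(1)>0,\qquad U=(u,\eta)=(v-\eo,\rho-1),\qquad u=(\bar u,u_\perp)\in\R\times\R^{d-1},
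\]
and we denote by $X_m(T)$ the set of $U\in C([0,T];H^m)$ with $u\in L^2(0,T;H^{m+1})$ and $\rho>0$.

The stability of this state was proved by Choi, Kang and Lee \cite{CKL} for $d=2,3$, unit coefficients and linear pressure. For the TT model they construct global solutions in $H^m$, for integers $m\ge3$, from data that are small in $H^3$. If the data are also small in $\dot H^{-s}$ with $s_*(d,m)\le s<d/2$, they show that $\|\Lambda^lU\|_{L^2}\ls(1+t)^{-(s+l)/2}$ for $-s<l\le m-1$ \cite[Theorems 4.1 and 4.2]{CKL}. In two dimensions $s_*=(\sqrt{m^2+4m-4}-m)/2$, so this range of $s$ shrinks to nothing as $m\to\infty$.

Our first result shows that only the amplitude of the perturbation has to be small.

\begin{theorem}\label{thm1}
Let $d\ge2$ and let $m>d/2$ be real. For all $M,\delta>0$ there is $\e=\e(M,\delta)>0$ such that, if
\begin{equation}\label{hyp}
\|U_0\|_{H^m}\le M\quad\text{and}\quad\|U_0\|_{L^\infty}\le\e,
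\end{equation}
then \eqref{TT} has a unique global solution belonging to $X_m(T)$ for every $T$. It satisfies
\begin{gather}
\sup_{t\ge0}\|U(t)\|_{L^\infty}\le\delta,\label{linf}\\
\sup_{t\ge0}\|U(t)\|_{H^m}^2+\int_0^\infty\left(\|\nabla u\|_{H^m}^2+\|\nabla\eta\|_{H^{m-1}}^2+\||v|-1\|_{L^2}^2\right)dt\le C_0\|U_0\|_{H^m}^2,\label{hm}
\end{gather}
with $C_0$ independent of $M$ and $\delta$. Moreover, $\|U(t)\|_{H^m}\to0$ as $t\to\infty$.
\end{theorem}

To describe the rate of convergence, we use
\[
[f]_s=\sup_{r>0}r^{-s}\|\hat f\|_{L^2(B_r)},\qquad s>0,
\]
which is an equivalent norm on $\dot B^{-s}_{2,\infty}$. This space contains $\dot H^{-s}$. It also contains $L^p$ when $1\le p<2$ and $s=d/p-d/2$.

\begin{theorem}\label{thm2}
Assume \eqref{hyp} with $\e=\e(M,1)$. Let $0<s\le d/2$ and $K:=\|U_0\|_{H^m}+[U_0]_s<\infty$.
\begin{itemize}
\item[{\rm(i)}] For all $t\ge0$ and $-s<l\le m$,
\begin{equation}\label{upper}
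\|\Lambda^lU(t)\|_{L^2}\le\frac{CK}{(1+t)^{\frac{s+l}2}},\qquad \||v(t)|-1\|_{L^2}+\|\bar u(t)\|_{L^2}\le\frac{CK}{(1+t)^{\frac{s+1}2}},
\end{equation}
where $C$ depends on the data only through $M$ and an upper bound for $K$.
\item[{\rm(ii)}] If $s<d/2$ and $\liminf_{r\to0}r^{-s}\|(\hat u_{0\perp},\hat\eta_0)\|_{L^2(B_r)}>0$, then
\begin{equation}\label{lower}
\liminf_{t\to\infty}t^{\frac{s+l}2}\|\Lambda^lU(t)\|_{L^2}>0\qquad\text{for all }-s<l\le m.
\end{equation}
\item[{\rm(iii)}] If $U_0\in L^1$ and $s=d/2$, then $\hat u_\perp(t,\cdot)$ is continuous and $p=\lim_{t\to\infty}\hat u_\perp(t,0)$ exists. If $(p,\int\eta_0\,dx)\ne0$, then \eqref{lower} holds. Otherwise $\|U(t)\|_{L^2}=o(t^{-d/4})$.
\end{itemize}
\end{theorem}

The last result shows that the ranges of $s$ and $m$ cannot be enlarged.

\begin{theorem}\label{thm3}
\begin{itemize}
\item[{\rm(i)}] There is a Schwartz function $V_0$, with $\hat V_0$ vanishing near the origin, such that for all small $\theta>0$ the solution with $U_0=\theta V_0$ satisfies $\liminf_{t\to\infty}t^{d/4}\|U(t)\|_{L^2}>0$. Thus \eqref{upper} fails for every $s>d/2$.
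\item[{\rm(ii)}] Let $\kappa=0$ and $D_L>0$. There are $c_0,T>0$ and Schwartz data with $\|U_0^J\|_{H^{d/2}}+\|U_0^J\|_{L^\infty}\to0$ as $J\to\infty$, whose solutions exist on $[0,T]$ and satisfy $\|\eta^J(T)\|_{L^\infty}\ge c_0$. Thus, for the TT model, \eqref{linf} fails when $m=d/2$, and $\e$ cannot be chosen independently of $M$.
\end{itemize}
\end{theorem}

\begin{remark}
Higher Sobolev norms of the data do not restrict $\e$; see Remark \ref{rmk_high}. In particular, the results of \cite{CKL} for the TT model are recovered. For the PPTT model, \cite[Theorem 3.1]{CKL} assumes smallness in $H^{d-2}$, and neither that condition nor \eqref{hyp} implies the other.
\end{remark}

\begin{remark}
Theorem \ref{thm3} (ii) is a failure of stability, not a blow-up result. We do not know whether $\e$ can be made independent of $\|U_0\|_{L^2}$ when $\|\nabla U_0\|_{H^{m-1}}$ is kept bounded, and we make no claim about data of large amplitude.
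\end{remark}

Besides \cite{CKL}, the analytical literature mostly concerns models without a density. For the incompressible model we refer to Gibbon et al. \cite{GKPP} and Bae, Choi and Kang \cite{BCK}. For the Malthusian model, which is a semilinear parabolic equation for $v$, Adachi, Chikami, Ikeda and Taniguchi \cite{ACIT} recently proved stability for data small in Lebesgue spaces. They also obtain faster decay of the parallel component and profiles with a nonlinearly modified mass, which are the counterparts of the second estimate in \eqref{upper} and of $p$. For compressible fluids and related systems, decay without smallness of a negative norm is due to Guo and Wang \cite{GW} and Xin and Xu \cite{XX}, and two-sided estimates are proved in \cite{BSXZ,SXZ}. Those works assume that a Sobolev or Besov norm of nonnegative order is small.

The main difficulty in Theorem \ref{thm1} occurs for $d=2$. The velocity equation is not a conservation law, and the $L^2$ estimate contains cubic terms of size $\|U\|_{L^2}\|\nabla U\|_{L^2}^2$, which the dissipation cannot absorb when $M$ is large. Using the speed and the direction of $v$ as unknowns, we reduce these terms to two. If $\lambda\ne1$, both are removed by cubic corrections of the energy, in the spirit of normal forms \cite{Sha}. If $\lambda=1$, which is the value used in \cite{CKL}, one of them survives. It only couples sound waves travelling in different directions, and we control it by an interaction potential modelled on those of Glimm \cite{Gli} and Planchon and Vega \cite{PV}. We also use the energy method in Fourier space of \cite{UKS} and the Fourier splitting method of Schonbek \cite{Sch} and Wiegner \cite{Wie}. Theorem \ref{thm3} (ii) combines the mechanism of Elgindi and Masmoudi \cite{EM} with an effective velocity as in \cite{Has}.

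\subsubsection*{Notations} Positive constants $c,C$ may depend on $d$, on the regularity indices and on the coefficients of \eqref{TT}. We write $f\ls g$ for $f\le Cg$, and $f\sim g$ for $f\ls g\ls f$. We abbreviate $\|\cdot\|_{L^p}$ to $\|\cdot\|_p$, and set $\hat f=\int e^{-ix\cdot\xi}f\,dx$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $\Lambda=(-\Delta)^{1/2}$ and $B_r=\{|\xi|\le r\}$.

\subsubsection*{Outline of the paper} Section \ref{sec2} collects inequalities, the change of unknowns and the local theory. Section \ref{sec3} contains the proofs of Theorem \ref{thm1} and Theorem \ref{thm2} (i), for both models at once. Section \ref{sec4} contains the lower bounds and the proof of Theorem \ref{thm3}.

\section{Preliminaries}\label{sec2}

\subsection{Useful inequalities}
The following facts are standard; see \cite{BCD} for (i)--(iii) and \cite{Li} for (iv).

\begin{lemma}\label{lem_std}
Let $r>1$.
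\begin{itemize}
\item[{\rm(i)}] If $j\in\{0,1\}$, $s_1<s_2$, $0<\theta<1$ and $j+\frac d2=(1-\theta)s_1+\theta s_2$, then $\|\nabla^jf\|_\infty\ls\|f\|_{\dot H^{s_1}}^{1-\theta}\|f\|_{\dot H^{s_2}}^\theta$. If $r>\frac d2$ and $b=(r+1-\frac d2)^{-1}$, then $\|\nabla f\|_\infty\ls\|f\|_\infty^{1-b}\|f\|_{\dot H^{r+1}}^b$.
\item[{\rm(ii)}] If $0<j<r$, then $\|\Lambda^jf\|_{2r/j}\ls\|f\|_\infty^{1-j/r}\|f\|_{\dot H^r}^{j/r}$.
\item[{\rm(iii)}] If $F$ is smooth near $0$, $F(0)=0$, $f\in H^r$ and $\|f\|_\infty$ is small, then $\|F(f)\|_{\dot H^r}\ls\|f\|_{\dot H^r}$.
\item[{\rm(iv)}] If $\theta>0$, $2\le p_1<\infty$ and $1/p_1+1/p_2=1/2$, then
\begin{align*}
\|\Lambda^\theta(fg)\|_2&\ls\|f\|_\infty\|\Lambda^\theta g\|_2+\|\Lambda^\theta f\|_{p_1}\|g\|_{p_2},\\
\|[\Lambda^r,f]g\|_2&\ls\|\nabla f\|_\infty\|\Lambda^{r-1}g\|_2+\|\Lambda^{r-1}\nabla f\|_{p_1}\|g\|_{p_2}.
\end{align*}
\end{itemize}
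\end{lemma}

Taking $(p_1,p_2)=(\frac{2r}{r-1},2r)$ in (iv) and using (ii) and Young's inequality, we get for $r>1$
\begin{align}
\|f\nabla g\|_{\dot H^{r-1}}&\ls\|f\|_\infty\|g\|_{\dot H^r}+\|g\|_\infty\|f\|_{\dot H^r},\label{prod}\\
\|\Lambda^r\dv(fu)-u\cdot\nabla\Lambda^rf\|_2&\ls\|\nabla u\|_\infty\|f\|_{\dot H^r}+\|f\|_\infty\|u\|_{\dot H^{r+1}}.\label{comm}
\end{align}
In \eqref{comm}, the term $\Lambda^r(f\dv u)$ is estimated with $(p_1,p_2)=(2,\infty)$.

\subsection{Reformulation}
Set $\cA=D_1\nabla\dv+D_2\Delta+D_L\pa_1^2$ and
\[
\cL(u,\eta)=\big(\lambda\pa_1u+\sigma\nabla\eta+2\bar u\eo-\cA u,\ \ \pa_1\eta+\dv u-\kappa\Delta\eta\big).
\]
Then \eqref{TT} reads $U_t+\cL U=(\tilde N,-\dv(\eta u))$, where
\begin{equation}\label{Ntilde}
\tilde N=-\lambda u\cdot\nabla u-\nabla\big(P(\rho)-P(1)-\sigma\eta\big)-2\bar uu-|u|^2v+D_L\big((v\cdot\nabla)^2u-\pa_1^2u\big).
\end{equation}
To remove the quadratic terms that carry no derivative, we use the speed and the direction of $v$:
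\[
z=(q,w)=\Psi(v):=\Big(|v|-1,\ \frac{v_\perp}{|v|}\Big),\qquad W=(z,\eta).
\]
The map $\Psi$ is a diffeomorphism near $\eo$, with $\Psi'(\eo)=I$ and $\Psi'(v)v=|v|\eo$. Whenever $W$ appears, we assume $\|U\|_\infty\le\delta_0$ for a small constant $\delta_0$ depending only on the coefficients, on $d$ and on the regularity indices in use. Then $|U-W|\ls|z|^2$, $|U|\sim|W|$ and $|\nabla u|\sim|\nabla z|$. By Lemma \ref{lem_std} (iii), $\|u\|_{\dot H^r}\sim\|z\|_{\dot H^r}$ for $r>1$.

Multiplying the first equation of \eqref{TT} by $\Psi'(v)$ gives
\begin{equation}\label{Weq}
W_t+\cL W=N=(N_z,N_\eta),
\end{equation}
where $N_z=(N_q,N_w)$ and
\begin{equation}\label{Ndef}
\begin{split}
N_z&=-q^2(3+q)\eo-\lambda u\cdot\nabla z-\big(P'(\rho)\Psi'(v)-\sigma I\big)\nabla\eta+N_{\rm vis},\\
N_\eta&=-\dv(\eta u)-\dv(u-z).
\end{split}
\end{equation}
The viscous remainder has the form
\begin{equation}\label{Nvis}
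N_{\rm vis}=\Psi'(v)\big(D_1\nabla\dv v+D_2\Delta v+D_L(v\cdot\nabla)^2v\big)-\cA z=\dv(F(z)\nabla z)+G(z)(\nabla z,\nabla z).
\end{equation}
Here and below $F$ and $G$ stand for smooth tensor-valued functions, with $F(0)=0$. With $g=(q,\nabla W)$, we have in particular
\begin{equation}\label{Npt}
|N|\ls|W|\big(|g|+|\nabla^2z|\big)+|\nabla z|^2.
\end{equation}

\subsection{Local well-posedness}
For smooth data we use the classical theory of symmetric hyperbolic-parabolic systems \cite{Kaw}: if $k\ge d/2+3$ is an integer, $U_0\in H^k$ and $\inf\rho_0>0$, then \eqref{TT} has a solution in $X_k(T)$, where $T>0$ depends only on $\|U_0\|_{H^k}$ and $\inf\rho_0$. Rough data will be reached by approximation, using the next lemma.

\begin{lemma}\label{lem_diff}
Let $m>d/2$, and let $U,U'\in X_m(T)$ be solutions of \eqref{TT}. Suppose that for both of them $\|U\|_{L^\infty(0,T;H^m)}+\|u\|_{L^2(0,T;H^{m+1})}+\|1/\rho\|_{L^\infty_{t,x}}\le R$. Then for $t\le T$,
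\[
\|U(t)-U'(t)\|_2\le C(R,T)\|U_0-U_0'\|_2\quad\text{and}\quad\|U(t)\|_\infty\le C(R,T)\|U_0\|_\infty^{1-\frac d{2m}}.
\]
\end{lemma}

\begin{proof}
Let $(y,\zeta)=U-U'$. For the first estimate take $\phi=1$. For the second take $U'=0$ and $\phi=e^{-\langle x-x_0\rangle}$, so that $|\nabla\phi|\le\phi$. We have
\[
\zeta_t+v\cdot\nabla\zeta-\kappa\Delta\zeta=-\zeta\dv u-\rho'\dv y-y\cdot\nabla\eta'.
\]
The last term vanishes in the second case. In the first case it satisfies $\|y\cdot\nabla\eta'\|_2\ls\|y\|_{H^1}\|\nabla\eta'\|_{H^{m-1}}$, because $m>d/2$.

In the equation for $y$ we use $(v\cdot\nabla)^2v=\pa_i(v_iv_j\pa_jv)-(\dv v)\,v\cdot\nabla v$. Its principal part $D_1\nabla\dv y+D_2\Delta y+D_L\pa_i(v_iv_j\pa_jy)$ is dissipative. With $A=1+\|\nabla u\|_\infty+\|\nabla u'\|_\infty$, the remaining terms have the form $\dv f_1+f_2$, where $|f_1|\le C(R)A|(y,\zeta)|$ and $|f_2|\le C(R)(A|\nabla y|+A^2|y|)$. Testing with $\phi^2(y,\zeta)$ therefore gives
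\[
\ddt\|\phi(y,\zeta)\|_2^2+D_2\|\phi\nabla y\|_2^2\le C(R)A^2\|\phi(y,\zeta)\|_2^2.
\]
Since $\int_0^TA^2\,dt\le C(R,T)$, Gr\"onwall's lemma gives the first estimate. It also gives $\|\chi U(t)\|_2\le C(R,T)\|U_0\|_\infty$ for a smooth cutoff $\chi$ of the unit ball centered at $x_0$. The second estimate follows from $\|\chi U\|_\infty\ls\|\chi U\|_2^{1-d/2m}\|\chi U\|_{H^m}^{d/2m}$.
\end{proof}

\section{Cauchy problem for the Toner--Tu models}\label{sec3}

\subsection{Global-in-time existence of solutions}
We begin with a pointwise estimate in Fourier space. For a small constant $\nu>0$, set
\[
\mathsf e=|\hat z|^2+\sigma|\hat\eta|^2+\frac{\nu}{\langle\xi\rangle^2}\re\big(i\xi\hat\eta\cdot\overline{\hat z}\big),\qquad
\mathsf d=|\hat q|^2+|\xi|^2|\hat z|^2+\frac{|\xi|^2}{\langle\xi\rangle^2}|\hat\eta|^2 .
\]

\begin{lemma}\label{lem_lin}
If $\nu$ is small enough, then $\mathsf e\sim|\hat W|^2$, and solutions of \eqref{Weq} satisfy
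\begin{equation}\label{pointwise}
\pa_t\mathsf e+c\,\mathsf d\le2\re\big(\hat N_z\cdot\overline{\hat z}+\sigma\hat N_\eta\overline{\hat\eta}\big)+C|\xi|\langle\xi\rangle^{-2}|\hat W||\hat N|.
\end{equation}
In particular, the symbol of $e^{-t\cL}$ is bounded by $C\exp(-ct|\xi|^2\langle\xi\rangle^{-2})$.
\end{lemma}

\begin{proof}
The terms containing $N$ are clear, so let $N=0$. The first-order part of $\cL$ conserves $|\hat z|^2+\sigma|\hat\eta|^2$, whence
\[
\pa_t\big(|\hat z|^2+\sigma|\hat\eta|^2\big)\le-4|\hat q|^2-2D_2|\xi|^2|\hat z|^2.
\]
Moreover,
\begin{align*}
\pa_t\re\big(i\xi\hat\eta\cdot\overline{\hat z}\big)&\le-\sigma|\xi|^2|\hat\eta|^2+C|\xi|^2|\hat z|^2+C|\xi||\hat\eta|\big(|\hat q|+\langle\xi\rangle|\xi||\hat z|\big)\\
&\le-\frac\sigma2|\xi|^2|\hat\eta|^2+C\big(|\hat q|^2+\langle\xi\rangle^2|\xi|^2|\hat z|^2\big).
\end{align*}
We multiply this by $\nu\langle\xi\rangle^{-2}$ and add it to the previous inequality.
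\end{proof}

Fix $m>d/2$, so that $m>1$. Define
\[
\cE_k=(2\pi)^{-d}\int|\xi|^{2k}\mathsf e\,d\xi,\qquad\cD_k=(2\pi)^{-d}\int|\xi|^{2k}\mathsf d\,d\xi,\qquad\cE=\cE_0+\cE_m,\qquad\cD=\cD_0+\cD_m.
\]
Then
\[
\cE_k\sim\|W\|_{\dot H^k}^2,\qquad\cD\sim\|q\|_{H^m}^2+\|\nabla z\|_{H^m}^2+\|\nabla\eta\|_{H^{m-1}}^2.
\]
Thus $\cD^{1/2}$ controls $\|g\|_2$, $\|\nabla^2z\|_2$, $\|\nabla z\|_\infty$, and $\|W\|_{\dot H^r}$ for $1\le r\le m$. From \eqref{Npt} and $\|\nabla z\|_4^2\ls\|z\|_\infty\|\nabla^2z\|_2$ we obtain
\begin{equation}\label{Nbounds}
\|N\|_1\ls\cE^{\frac12}\cD^{\frac12},\qquad\|N\|_2\ls\|W\|_\infty\cD^{\frac12},\qquad\int|W||N|\,dx\ls\|W\|_4^2\cD^{\frac12}+\|W\|_\infty\cD.
\end{equation}

\begin{lemma}\label{lem_en}
Let $U\in X_m(T)$ be a solution with $\|U\|_\infty\le\delta_0$. Set $b=(m+1-d/2)^{-1}\in(0,1)$ and $I=2\int(z\cdot N_z+\sigma\eta N_\eta)\,dx$. Then
\begin{gather}
\ddt\cE+c\cD\le I+C\|W\|_\infty^{1-b}\cE^{\frac b2}\cD,\label{en1}\\
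\ddt\cE\le C(1+\|\nabla z\|_\infty^2)\cE.\label{en2}
\end{gather}
If $k\ge m$ and $U\in X_k(T)$, then also
\begin{equation}\label{en3}
\ddt\cE_k+c\cD_k\le C(1+\cE)\cD\,\cE_k.
\end{equation}
\end{lemma}

\begin{proof}
The computations are justified in $X_k(T)$ by mollification, using Friedrichs' commutator lemma for the transport term.

\medskip
$\bullet$ ($L^2$-estimate) Integrating \eqref{pointwise} and using \eqref{Nbounds}, we get
\begin{equation}\label{lev0}
\ddt\cE_0+c\cD_0\le I+C\|W\|_\infty\cD,\qquad|I|\ls\|W\|_\infty\cE^{\frac12}\cD^{\frac12}.
\end{equation}

$\bullet$ ($\dot H^k$-estimate) Write $N=N^0+N^1$, where $N^0$ consists of the term $-q^2(3+q)\eo$. Then
\[
\|N^0\|_{\dot H^k}\ls\|q\|_\infty\|q\|_{\dot H^k}\ls\|W\|_\infty\cD_k^{\frac12}.
\]
By \eqref{Ndef} and \eqref{Nvis}, $N^1=F(W)\nabla W+\dv(F(z)\nabla z)+G(z)(\nabla z,\nabla z)$. We apply \eqref{prod} with $r=k$ to the first term, with $r=k+1$ to the second, and with $r=k$, $f=G(z)\nabla z$ to the third. This gives
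\[
\|N^1\|_{\dot H^{k-1}}\ls(\|W\|_\infty+\|\nabla z\|_\infty)\|W\|_{\dot H^k}+\|W\|_\infty\cD_k^{\frac12}.
\]
Multiply \eqref{pointwise} by $|\xi|^{2k}$ and integrate. Since $N^0$ has only a $q$-component, all terms on the right, except the one containing $\hat N_\eta\overline{\hat\eta}$, are bounded by $C\cD_k^{1/2}(\|N^0\|_{\dot H^k}+\|N^1\|_{\dot H^{k-1}})$. For the remaining term we use \eqref{comm}, an integration by parts, and $\|u-z\|_{\dot H^{k+1}}\ls\|z\|_\infty\|z\|_{\dot H^{k+1}}$:
\[
\int\Lambda^k\eta\,\Lambda^kN_\eta\,dx\ls\|\nabla z\|_\infty\|\eta\|_{\dot H^k}^2+\|W\|_\infty\|\eta\|_{\dot H^k}\cD_k^{\frac12}.
\]
After absorbing $C\|W\|_\infty\cD_k$, we arrive at
\begin{equation}\label{levk}
\ddt\cE_k+c\cD_k\le C(\|W\|_\infty+\|\nabla z\|_\infty)\|W\|_{\dot H^k}\cD_k^{\frac12}+C\|\nabla z\|_\infty\|\eta\|_{\dot H^k}^2.
\end{equation}

For $k=m$, the right-hand side is at most $C(\|W\|_\infty+\|\nabla z\|_\infty)\|W\|_{\dot H^m}\cD^{1/2}$. Together with \eqref{lev0} and Young's inequality, this gives \eqref{en2}. It also gives \eqref{en1}, because $\|W\|_\infty\ls\cE^{1/2}$ and, by Lemma \ref{lem_std} (i),
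\[
\|\nabla z\|_\infty\|W\|_{\dot H^m}\ls\|W\|_\infty^{1-b}\cD^{\frac b2}\cdot\cE^{\frac b2}\cD^{\frac{1-b}2}.
\]

$\bullet$ (Proof of \eqref{en3}) Split $W=W^\ell+W^h$ at the frequency $|\xi|=1$. Then
\[
\|W^\ell\|_{\dot H^{k+1}}+\|W^h\|_{\dot H^k}\ls\cD_k^{\frac12},\qquad\|W^h\|_\infty\ls\cD^{\frac12}.
\]
We interpolate both factors in each of the following two products between $\dot H^{k+1}$ and a lower norm:
\begin{align*}
\|\nabla z\|_\infty\|\eta^\ell\|_{\dot H^k}&\ls\|W\|_{\dot H^{d/2}}\|(z,\eta^\ell)\|_{\dot H^{k+1}}\ls\cD^{\frac12}\cD_k^{\frac12},\\
\|W^\ell\|_\infty\|W^\ell\|_{\dot H^k}^{\frac12}&\ls\|W^\ell\|_{\dot H^{(d-1)/2}}\|W^\ell\|_{\dot H^{k+1}}^{\frac12}\ls(\cE\cD)^{\frac14}\cD_k^{\frac14}.
\end{align*}
In the last step we used $\|W^\ell\|_{\dot H^{(d-1)/2}}^2\ls\|W\|_2\|\nabla W\|_2$. Consequently
\[
\|\nabla z\|_\infty\|\eta\|_{\dot H^k}\ls\cD^{\frac12}\cD_k^{\frac12},\qquad
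\|W\|_\infty\|W\|_{\dot H^k}\ls\|W\|_\infty\cD_k^{\frac12}+\cD^{\frac12}\cE_k^{\frac12}+(\cE\cD\cE_k\cD_k)^{\frac14}.
\]
The right-hand side of \eqref{levk} is therefore bounded by
\[
C\delta_0\cD_k+C(\cD\cE_k)^{\frac12}\cD_k^{\frac12}+C(\cE\cD\cE_k)^{\frac14}\cD_k^{\frac34},
\]
and Young's inequality gives \eqref{en3}.
\end{proof}

The next lemma is the key step. It controls $I$ when $\|W\|_2$ is large.

\begin{lemma}\label{lem_key}
For every $M_1>0$ there is $\delta_1>0$ with the following property. On any time interval where $\cE\le M_1^2$ and $\cE_m\le\delta_1^2$, there is a functional $\cF$ of $W$ such that
\[
\frac12\cE\le\cF\le\frac32\cE\quad\text{and}\quad\ddt\cF+c\cD\le0.
\]
The constant $c$ does not depend on $M_1$.
\end{lemma}

\begin{proof}
In this proof $o(1)$ denotes a quantity that tends to $0$ uniformly as $\delta_1\to0$ with $M_1$ fixed. By interpolation, $\|W\|_\infty+\|\nabla W\|_2=o(1)$. Hence \eqref{en1} becomes
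\begin{equation}\label{en1b}
\ddt\cE+c\cD\le I+o(1)\cD.
\end{equation}

$\bullet$ (The case $d\ge3$) We have $\|W\|_4^2\le\|W\|_d\|W\|_{2d/(d-2)}\ls\|W\|_2^{2/d}\|W\|_\infty^{1-2/d}\|\nabla W\|_2$. So $I=o(1)\cD$ by \eqref{Nbounds}, and we take $\cF=\cE$.

\medskip
$\bullet$ (The cubic terms for $d=2$) Now $w$ is a scalar, and $\|W\|_4^2\ls M_1\cD^{1/2}$. By \eqref{Nbounds},
\begin{equation}\label{negl}
\int\big(|W||g|^2+|W|^3|g|+|W|^2|N|+|q||N|\big)\,dx=o(1)\cD,\qquad\int|W||N|\,dx\ls(1+M_1)\cD.
\end{equation}
We have $u=(q-\frac12w^2,\,w+qw)+O(|z|^3)$, and the second row of $\Psi'(v)$ is $(-w,1-q)+O(|z|^2)$. Hence
\begin{align*}
N_\eta&=\tfrac12\pa_1(w^2)-\pa_2(\eta w)-\pa_1(\eta q)-\pa_2(qw)+O(|W|^2|g|),\\
N_w&=-\lambda w\pa_2w+\sigma w\pa_1\eta-P''(1)\eta\pa_2\eta+(N_{\rm vis})_2+O\big(|g|^2+|W|^2|g|\big).
\end{align*}
We insert these in $I$. The contributions of $\pa_1(\eta q)$, $\pa_2(qw)$ and $N_{\rm vis}$ are $O(\int|W||g|^2dx)$ after an integration by parts. By \eqref{negl},
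\begin{equation}\label{I12}
I=\sigma I_1+(P''(1)-\sigma)I_2+o(1)\cD,\qquad I_1=\int w^2\pa_1\eta\,dx,\quad I_2=\int\eta^2\pa_2w\,dx.
\end{equation}
Next, \eqref{Weq} gives
\begin{equation}\label{slow}
\eta_t+\pa_1\eta+\pa_2w=\dv J_1+N_\eta,\qquad w_t+\lambda\pa_1w+\sigma\pa_2\eta=\dv J_2+N_w,
\end{equation}
where $J_1,J_2$ are linear in $g$ with constant coefficients. Using \eqref{negl} again, we find
\begin{equation}\label{cubic}
\ddt\int\eta^3\,dx=-3I_2+o(1)\cD,\qquad\ddt\int\eta w^2\,dx=(\lambda-1)I_1+\sigma I_2+o(1)\cD.
\end{equation}
Both $\int\eta^3dx$ and $\int\eta w^2dx$ are $o(1)\cE$. If $\lambda\ne1$, a fixed linear combination of them cancels $I_1$ and $I_2$ in \eqref{I12}. Adding it to $\cE$ gives $\cF$.

\medskip
$\bullet$ (The case $d=2$, $\lambda=1$) Let $a_\pm=\sqrt\sigma\eta\pm w$. By \eqref{slow},
\[
(\pa_t+\pa_1\pm\sqrt\sigma\pa_2)a_\pm=\dv J_\pm+N_\pm,\qquad|J_\pm|\ls|g|,\quad|N_\pm|\ls|N|.
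\]
Since $a_+a_-=\sigma\eta^2-w^2$, we have
\begin{equation}\label{I1}
|I_1|=\Big|\int a_+a_-\pa_1\eta\,dx\Big|\ls\|a_+a_-\|_2\cD^{\frac12}.
\end{equation}
Define the interaction potential
\[
Q=\int_\R\iint_{y<y'}a_+^2(x_1,y)\,a_-^2(x_1,y')\,dy\,dy'\,dx_1.
\]
Write $\|\cdot\|_*$ for the $L^2$ norm in $x_2$ at fixed $x_1$, and put
\[
\mu=\sup_{x_1}\|W\|_*^2\le2\|W\|_2\|\pa_1W\|_2=o(1).
\]
Then $0\le Q\ls\mu\cE$. When we differentiate $Q$ in time, the terms with $\pa_1$ form a total derivative, and the terms with $\pa_2$ integrate to the diagonal $y=y'$. Thus
\[
\ddt Q=-2\sqrt\sigma\|a_+a_-\|_2^2+2\sum_\pm\int\phi_\pm a_\pm(\dv J_\pm+N_\pm)\,dx,
\]
where $\phi_+=\int_{x_2}^\infty a_-^2(x_1,y)\,dy$ and $\phi_-=\int_{-\infty}^{x_2}a_+^2(x_1,y)\,dy$. These weights satisfy
\[
|\phi_\pm|\ls\mu,\qquad|\pa_2\phi_\pm|\ls|W|^2,\qquad|\pa_1\phi_\pm|\ls\|W\|_*\|g\|_*.
\]
Integrating by parts and using \eqref{negl}, we bound the sum over $\pm$ by a constant times
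\[
\mu\int\big(|W||N|+|g|^2\big)\,dx+\int|W|^3|g|\,dx+\int_\R\|W\|_*^2\|g\|_*^2\,dx_1=o(1)\cD.
\]
We now set $\cF=\cE+\frac13(P''(1)-\sigma)\int\eta^3dx+AQ$. By \eqref{en1b}, \eqref{I12}, \eqref{cubic} and \eqref{I1},
\[
\ddt\cF+c\cD+2A\sqrt\sigma\|a_+a_-\|_2^2\le C\|a_+a_-\|_2\cD^{\frac12}+(1+A)o(1)\cD.
\]
We first fix $A$ large, independently of $M_1$, and then take $\delta_1$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, except for the convergence to zero]
We may assume $\delta\le\delta_0/2$. Under \eqref{hyp} we have $\cE(0)\le M_0^2$ with $M_0=CM$. Put $M_1=3M_0$. Take $\delta_1$ from Lemma \ref{lem_key}, so small that $\cE\le M_1^2$ and $\cE_m\le\delta_1^2$ imply $\|U\|_\infty\le\delta$. Let $T_1\geq1$ be a time to be chosen in terms of $M$ and $\delta_1$. We first prove a priori bounds for a solution in $X_m(T)$, with $T$ arbitrary.

\medskip
$\bullet$ (Times $t\le T_1$) Suppose that $\cE\le M_1^2$ and $\|U\|_\infty\le\delta_2$ on $[0,t]$. If $\delta_2\le\delta$ is small in terms of $M$, then \eqref{en1} and the bound for $I$ in \eqref{lev0} give $\ddt\cE+c\cD\le C\delta_2^2\cE$. Decreasing $\delta_2$ in terms of $T_1$, we get
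\begin{equation}\label{stage1}
\cE(t)+c\int_0^t\cD\,d\tau\le2\cE(0)<M_1^2.
\end{equation}
Lemma \ref{lem_diff} then gives $\|U(t)\|_\infty\le C(M,T_1)\e^{1-d/2m}$, which is at most $\delta_2/2$ for small $\e$. By continuity, both bounds hold up to the time $\min\{T,T_1\}$.

\medskip
$\bullet$ (Later times) Let $T>T_1$. Since $\cE_m\ls\cD$, \eqref{stage1} provides $t_0\in[0,T_1]$ with $\cE_m(t_0)\le CM_0^2/T_1$. Suppose that $\cE\le M_1^2$ and $\cE_m\le\delta_1^2$ on $[t_0,t]$. By Lemma \ref{lem_key},
\begin{equation}\label{stage2}
\cE(t)+2c\int_{t_0}^t\cD\,d\tau\le3\cE(t_0)\le6\cE(0)<M_1^2.
\end{equation}
Then \eqref{en3} gives
\[
\cE_m(t)\le e^{C(1+M_1^2)M_0^2}\,\frac{CM_0^2}{T_1}.
\]
We choose $T_1$ so that the right-hand side is at most $\delta_1^2/2$. By continuity, both bounds hold on $[t_0,T]$. This proves \eqref{linf} and \eqref{hm} on $[0,T]$.

\medskip
$\bullet$ (Existence and uniqueness) Mollify $U_0$ with a nonnegative kernel, which preserves \eqref{hyp}. Fix an integer $k\ge m+d/2+3$. The corresponding local solutions in $X_k$ obey the bounds above, and by \eqref{en3} their $H^k$ norms stay bounded. So they are global. By Lemma \ref{lem_diff} they converge in $C([0,T];L^2)$ for every $T$, and the limit is a solution satisfying \eqref{linf} and \eqref{hm}.

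Since $u\in L^2(0,T;H^{m+1})$ and $u_t\in L^2(0,T;H^{m-1})$, we have $u\in C([0,T];H^m)$. If $\kappa>0$, $\eta$ solves a heat equation with source in $L^2(0,T;H^{m-1})$. If $\kappa=0$, it solves a transport equation whose source and velocity gradient lie in $L^2(0,T;H^m)$. In both cases $\eta\in C([0,T];H^m)$; see \cite[Chapter 3]{BCD}. Thus $U\in X_m(T)$, and uniqueness follows from Lemma \ref{lem_diff}.
\end{proof}

\subsection{Large-time behavior}
Let $U$ be the solution just constructed. From now on, and until the end of Section \ref{sec_low}, constants may depend on $M$ and on the choice of $\delta$. By Lemma \ref{lem_key} and \eqref{stage1}--\eqref{stage2},
\begin{equation}\label{tail}
\int_0^\infty\cD\,d\tau\ls\cE(0),\qquad\int_t^\infty\cD\,d\tau\ls\cE(t)\quad\text{for }t\ge T_1.
\end{equation}
Set $h(t)=\int_0^t\|N\|_1\,d\tau$. By \eqref{Nbounds}, Lemma \ref{lem_lin} and Duhamel's formula,
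\begin{equation}\label{duh}
h'\ls\cE^{\frac12}\cD^{\frac12},\qquad|\hat W(t,\xi)|\ls|\hat W(\tau,\xi)|+h(t)-h(\tau)\quad\text{for }0\le\tau\le t.
\end{equation}

\begin{lemma}\label{lem_split}
Let $j=m+d+1$. There is $t_1\ge1$ such that, with $r(t)=(1+t/t_1)^{-1/2}$,
\begin{align}
\cE(t)&\ls(1+t)^{-j}\Big(\cE(0)+\int_0^t(1+\tau)^{j-1}\|\hat W(\tau)\|_{L^2(B_{r(\tau)})}^2\,d\tau\Big),\label{split1}\\
\cE_m(t)&\ls(1+t)^{-j}\Big(\cE_m(0)+\int_0^t(1+\tau)^{j-1-m}\cE(\tau)\,d\tau\Big).\label{split2}
\end{align}
\end{lemma}

\begin{proof}
For $0<r\le1$ we have $\mathsf d\ge cr^2\mathsf e$ outside $B_r$. Hence
\[
\cD\ge cr^2\cE-Cr^2\|\hat W\|_{L^2(B_r)}^2,\qquad\cD_m\ge cr^2\cE_m-Cr^{2m+2}\cE.
\]
Take $r=r(t)$ with $t_1$ large. For $t\ge t_0$, Lemma \ref{lem_key} gives
\[
\ddt\big((t_1+t)^j\cF\big)\ls(t_1+t)^{j-1}\|\hat W\|_{L^2(B_{r(t)})}^2.
\]
Together with \eqref{stage1}, this proves \eqref{split1}. For \eqref{split2} we argue in the same way with \eqref{en3}, whose coefficient $(1+\cE)\cD$ is integrable on $(0,\infty)$.
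\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm1}]
Since $\cD$ is integrable, $h(t)\ls\int_0^t\cD^{1/2}d\tau=o(t^{1/2})$. By \eqref{duh} and $d\ge2$,
\[
\|\hat W(t)\|_{L^2(B_{r(t)})}\ls\|\hat W_0\|_{L^2(B_{r(t)})}+r(t)^{\frac d2}h(t)\to0.
\]
Now \eqref{split1} shows that $\cE(t)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (i)]
We allow constants to depend on an upper bound for $K$. Since
\begin{equation}\label{UW}
|\hat U-\hat W|\le\|U-W\|_1\ls\cE
\end{equation}
and $s\le d/2$, \eqref{duh} gives
\begin{equation}\label{lowfreq}
\|\hat W(t)\|_{L^2(B_r)}\ls Kr^s+r^{\frac d2}h(t)\qquad\text{for }r\le1.
\end{equation}
As $h$ is nondecreasing, \eqref{split1} yields
\[
\cE(t)^{\frac12}\ls K(1+t)^{-\frac s2}+(1+t)^{-\frac d4}h(t).
\]
Let $\Gamma(t)=\int_0^t(1+\tau)^{-d/4}\cD^{1/2}\,d\tau$. Then $h'\ls\big(K(1+t)^{d/4-s/2}+h\big)\Gamma'$, and Gr\"onwall's lemma gives
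\begin{equation}\label{gron}
h(t)\ls K(1+t)^{\frac d4-\frac s2}e^{C\Gamma(t)},\qquad\cE(t)^{\frac12}\ls K(1+t)^{-\frac s2}e^{C\Gamma(t)}.
\end{equation}

We claim that $\Gamma$ is bounded. For $d\ge3$ this follows from the Cauchy--Schwarz inequality. For $d=2$ the same inequality gives $\Gamma(t)\ls\sqrt{\log(1+t)}$, so that $\cE(t)\ls(1+t)^{-s/2}$ by \eqref{gron}. Then \eqref{tail} gives $\Gamma(2t)-\Gamma(t)\ls\cE(t)^{1/2}\ls t^{-s/4}$ for $t\ge T_1$. Summing over dyadic times proves the claim.

Hence $\cE\ls K^2(1+t)^{-s}$, and \eqref{split2} gives $\cE_m\ls K^2(1+t)^{-s-m}$. Interpolation proves the first estimate in \eqref{upper} for $0\le l\le m$.

For negative $l$ we show that $[U(t)]_s\ls K$. The bound $\|\hat U(t)\|_{L^2(B_r)}\ls Kr^s$ follows from \eqref{UW}--\eqref{gron} if $r\le(1+t)^{-1/2}$, and from the $L^2$ decay otherwise. It remains to use $\|\Lambda^lf\|_2\ls[f]_s^{-l/s}\|f\|_2^{1+l/s}$ for $-s<l<0$.

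Finally, we test the equation for $q$ with $q$ and integrate the second-order terms by parts. This gives
\[
\ddt\|q\|_2^2+\|q\|_2^2\ls\|\nabla W\|_2^2\ls K^2(1+t)^{-s-1},
\]
and so $\|q\|_2\ls K(1+t)^{-(s+1)/2}$. The same bound holds for $\bar u$, because $\|\bar u-q\|_2\ls\|z\|_\infty\|z\|_2\ls K^2(1+t)^{-s-d/4}$.
\end{proof}

\begin{remark}\label{rmk_high}
Suppose in addition that $U_0\in H^k$ for some $k>m$, and let $\delta_0$ be small in terms of $k$. By \eqref{en3}, the approximate solutions satisfy $\cE_k(t)+c\int_0^t\cD_k\,d\tau\le C(M)\cE_k(0)$, and so does their limit. The proof of \eqref{split2} also applies with $k$ in place of $m$. Hence \eqref{hm} and \eqref{upper} hold with $k$ in place of $m$, with constants depending on $M$, while $\e$ is independent of $\|U_0\|_{H^k}$.
\end{remark}

\section{Sharpness of the results}\label{sec4}

\subsection{Lower bounds and the range of decay rates}\label{sec_low}
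By \eqref{tail} and \eqref{upper}, we have $\int_t^{2t}\cE^{1/2}\cD^{1/2}\,d\tau\ls K^2t^{1/2-s}$ for $t\ge T_1$. Summing over dyadic times, we obtain
\begin{equation}\label{hbound}
h(t)=o\big(t^{\frac d4-\frac s2}\big)\quad\text{if }s<\frac d2,\qquad\int_t^\infty\cE^{\frac12}\cD^{\frac12}\,d\tau\ls K^2t^{\frac{1-d}2}\quad\text{if }s=\frac d2\text{ and }t\ge T_1.
\end{equation}

\begin{lemma}\label{lem_slow}
Let $S=(w,\sqrt\sigma\eta)$. For $|\xi|\le1$ and $0\le\tau\le t$,
\[
|\hat S(t,\xi)|\ge|\hat S(\tau,\xi)|-C(|\xi|+|\xi|^2t)|\hat W(\tau,\xi)|-C(h(t)-h(\tau)).
\]
\end{lemma}

\begin{proof}
By Duhamel's formula, it suffices to treat $N=0$ and $\tau=0$. Then $|\hat W|\ls|\hat W_0|$, so $\hat q_t+2\hat q=O(|\xi||\hat W_0|)$ and $|\hat q|\ls(e^{-2t}+|\xi|)|\hat W_0|$. Moreover,
\[
\hat S_t+i\begin{pmatrix}\lambda\xi_1I_{d-1}&\sqrt\sigma\,\xi_\perp\\ \sqrt\sigma\,\xi_\perp^{\top}&\xi_1\end{pmatrix}\hat S=O\big(|\xi||\hat q|+|\xi|^2|\hat W_0|\big).
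\]
The matrix is real and symmetric, so the left-hand side generates a unitary group. Integrating in time proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (ii) and (iii)]
It suffices to prove \eqref{lower} for $l=0$. Indeed, for $l\ne0$ we interpolate $L^2$ between $\dot H^l$ and $\dot H^{l'}$ with $ll'<0$, and use \eqref{upper} for $l'$. Let $r=\gamma t^{-1/2}$, with $\gamma>0$ small.

In case (ii), \eqref{UW} and $s<d/2$ give $\|\hat S(0)\|_{L^2(B_r)}\ge c_1r^s$ for some $c_1>0$ and all small $r$. By Lemma \ref{lem_slow} with $\tau=0$,
\[
\|\hat S(t)\|_{L^2(B_r)}\ge c_1r^s-C(r+\gamma^2)Kr^s-Cr^{\frac d2}h(t).
\]
Fix $\gamma$ with $CK\gamma^2\le c_1/4$. By \eqref{hbound}, the right-hand side is at least $c_1r^s/2$ for large $t$.

In case (iii), we have $W_0\in L^1$ and $h(\infty)<\infty$. By Duhamel's formula, $\hat W(t,\cdot)$ is continuous and bounded uniformly in $t$. At $\xi=0$,
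\[
\hat\eta_t=0,\qquad\hat w_t=\hat N_w,\qquad\hat q_t+2\hat q=\hat N_q,
\]
and the right-hand sides are integrable in time. So $\hat W(t,0)\to(0,p,\int\eta_0\,dx)$ for some $p\in\R^{d-1}$. Since $\|U-W\|_1\to0$, this is the limit $p$ of the statement.

If $(p,\int\eta_0\,dx)\ne0$, we apply Lemma \ref{lem_slow} with $\tau$ large and $\gamma$ small. It shows that $|\hat S(t,\xi)|$ is bounded below on $B_r$, uniformly for large $t$. Hence $\|U(t)\|_2\ge ct^{-d/4}$. Otherwise, \eqref{duh} with $\tau$ large shows that $\sup_{B_{r(t)}}|\hat W(t,\cdot)|\to0$, where $r(t)$ is as in Lemma \ref{lem_split}. Then \eqref{split1} gives $\cE=o(t^{-d/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} (i)]
Let $\mathcal S_0$ be the space of real $V_0$ with $\hat V_0\in C_c^\infty(\R^d\setminus\{0\})$. By Lemma \ref{lem_lin}, $e^{-t\cL}$ preserves $\mathcal S_0$, and $V(t)=e^{-t\cL}V_0$ decays exponentially in every Sobolev norm.

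Let $U$ be the solution with data $\theta V_0$. We apply Theorem \ref{thm2} with $M=1$, $s=d/2$ and $K=O(\theta)$. Let $p_2(\theta)$ be the limit of $\hat u_2(t,0)$. Since $\hat u_2(0,0)=0$, \eqref{Ntilde} gives
\[
p_2(\theta)=\int_0^\infty\!\!\int\Big(\lambda u_2\dv u-(|v|^2-1)u_2-D_L(\dv u)\,v\cdot\nabla u_2\Big)\,dx\,dt.
\]
The inner integral is $O(\cE^{1/2}\cD^{1/2})$. By \eqref{hbound}, times larger than $t\ge T_1$ contribute $O(\theta^2t^{(1-d)/2})$.

On a bounded time interval, Duhamel's formula and \eqref{Nbounds} give $\|U-\theta V\|_2=O(\theta^2)$. As $\|U\|_{H^m}=O(\theta)$ and $m>1$, it follows that $U/\theta\to V$ in $H^1$, uniformly on that interval. Therefore
\[
\lim_{\theta\to0}\frac{p_2(\theta)}{\theta^2}=\Pi(V_0):=\int_0^\infty B(V(t))\,dt,
\]
where
\[
B(u,\eta)=\int\big(\lambda u_2\dv u-2\bar uu_2-D_L(\dv u)\pa_1u_2\big)\,dx.
\]
We have $\ddt\Pi(V(t))=-B(V(t))$. So if $\Pi$ vanished on $\mathcal S_0$, then so would $B$. But let $u=\varphi(x/R)(\eo+{\rm e}_2)$, where $\varphi\ne0$ is real and $\hat\varphi\in C_c^\infty(\R^d\setminus\{0\})$. Then $B(u,0)=-2R^d\|\varphi\|_2^2+O(R^{d-1})$, which is nonzero for large $R$.

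Hence $\Pi(V_0)\ne0$ for some $V_0\in\mathcal S_0$. For this $V_0$ we have $p_2(\theta)\ne0$ for all small $\theta$, and Theorem \ref{thm2} (iii) applies.
\end{proof}

\subsection{The regularity threshold}
In this part $\kappa=0$, $D_L>0$ and $n=d/2$. At high frequencies, the anisotropic viscosity makes $\dv u$ behave like a singular integral of $\eta$, and such an operator is unbounded on $L^\infty$.

Let $\Delta_j$ be the nonhomogeneous Littlewood--Paley blocks, $B^r=B^r_{2,1}$, and
\[
\|f\|_{p,r}=\sum_{j\ge-1}2^{jr}\|\Delta_jf\|_{L^p(0,T;L^2)},\qquad T\le1.
\]
We use the following standard facts \cite[Chapters 2 and 3]{BCD}.
\begin{itemize}
\item[(a)] We have $\|\hat f\|_1\ls\|f\|_{B^n}$. For $r\in\{n-1,n\}$ and $1/p=1/p_1+1/p_2$, we have $\|f_1f_2\|_{p,r}\ls\|f_1\|_{p_1,n}\|f_2\|_{p_2,r}$. If $F(0)=0$ and $\|f\|_{\infty,n}$ is small, then $\|F(f)\|_{\infty,n}\ls\|f\|_{\infty,n}$.
\item[(b)] If $\eta_t+(\eo+u)\cdot\nabla\eta=f$, then $\|\eta\|_{\infty,n}\le e^{C\|u\|_{1,n+1}}(\|\eta_0\|_{B^n}+\|f\|_{1,n})$.
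\item[(c)] If $y_t+(1-\cA)y=f_1+f_2$ and $y(0)=0$, then $\|y\|_{\infty,n}+\|y\|_{2,n+1}\ls\|f_1\|_{2,n-1}+\|f_2\|_{1,n}$. Also $\|e^{-t(1-\cA)}y_0\|_{1,n+1}\ls\|y_0\|_{B^{n-1}}$.
\end{itemize}
Item (c) follows from $\|e^{-t(1-\cA)}\Delta_jf\|_2\le e^{-c4^jt}\|\Delta_jf\|_2$ and Young's inequality in time.

\begin{proof}[Proof of Theorem \ref{thm3} (ii)]
Let $\mathsf a(\xi)=(D_1+D_2)|\xi|^2+D_L\xi_1^2$. Define $\cB=-\sigma\nabla(1+\mathsf a(D))^{-1}$ and $\cR=\dv\cB$. Then $(1-\cA)\cB=-\sigma\nabla$, and $\cR$ has the symbol $\mathsf r(\xi)=\sigma|\xi|^2/(1+\mathsf a(\xi))$.

\medskip
$\bullet$ (The data) Since $D_L>0$, the even function $\sigma|\xi|^2/\mathsf a(\xi)$ is not constant. So there is a real, even $\hat\varphi\in C_c^\infty(\{1<|\xi|<2\})$ with
\[
\int\hat\varphi\,d\xi=0,\qquad\int\frac{\sigma|\xi|^2}{\mathsf a(\xi)}\hat\varphi\,d\xi=(2\pi)^d.
\]
For a small $\theta>0$, to be fixed independently of $J$, let
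\[
u_0=0,\qquad\eta_0(x)=\frac\theta J\sum_{j=J+1}^{2J}\varphi(2^jx).
\]
As $\varphi(0)=0$, we have $|\varphi(x)|\ls\min\{|x|,|x|^{-1}\}$. Writing $o(1)$ for quantities that vanish as $J\to\infty$, we get
\[
\|\eta_0\|_\infty\ls\frac\theta J,\quad\|\eta_0\|_{H^n}\ls\frac\theta{\sqrt J},\quad\|\eta_0\|_{B^n}\ls\theta,\quad\|\eta_0\|_{B^{n-2}}=o(1),\quad\cR\eta_0(0)=\theta+o(1).
\]

$\bullet$ (Uniform bounds) The smooth local solution satisfies
\[
u_t+(1-\cA)u=-\sigma\nabla\eta+f,\qquad f=u-2\bar u\eo-\lambda\pa_1u+\tilde N.
\]
Put $X=\|\eta\|_{\infty,n}$ and $Y=\|u\|_{\infty,n}+\|u\|_{2,n+1}$. As long as $X$ and $Y$ are small, (a) and \eqref{Ntilde} give
\[
\|f\|_{2,n-1}\ls T^{\frac12}(Y+X^2)+Y^2.
\]
By (b), (c) and $\|u\|_{1,n+1}\le T^{1/2}Y$, we then have
\[
X\ls\theta+T^{\frac12}Y,\qquad Y\ls T^{\frac12}(X+Y)+Y^2.
\]
For small $\theta$, a continuity argument gives $X\ls\theta$ and $Y\ls\theta^{3/2}$ for all $T\le\theta$ in the interval of existence. In particular $\|U\|_\infty\le\delta_0$, and $\int_0^T\|\nabla u\|_\infty^2\,dt$ is bounded. By \eqref{en2}, applied with a large integer $m$, the solution extends to the time $T=\theta$. We fix this $T$. Then $\|f\|_{2,n-1}\ls\theta^2$ and $\|u\|_{1,n+1}\ls\theta^2$.

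\medskip
$\bullet$ (The effective velocity) The function $y=u-\cB\eta$ solves
\[
y_t+(1-\cA)y=f-\cB\eta_t,\qquad y(0)=-\cB\eta_0.
\]
Since $\cB$ has order $-1$ and $\eta_t=-\dv(\rho v-\eo)$, we have $\|\cB\eta_t\|_{1,n}\ls T(X+Y)\ls\theta^2$. By (c),
\begin{equation}\label{effective}
\int_0^T\|\dv u-\cR\eta\|_\infty\,dt\ls\|y\|_{1,n+1}\ls\|\eta_0\|_{B^{n-2}}+T^{\frac12}\theta^2=o(1)+\theta^{\frac52}.
\end{equation}

$\bullet$ (Growth along a trajectory) Let $\dot x(t)=v(t,x(t))$ with $x(0)=0$. We have
\[
(\pa_t+v\cdot\nabla)\cR\eta=[u\cdot\nabla,\cR]\eta-\cR(\rho\dv u).
\]
The symbol $\mathsf r$ is bounded and $|\nabla\mathsf r(\xi)|\ls|\xi|^{-1}$, so $|\xi'||\mathsf r(\xi)-\mathsf r(\xi')|\ls|\xi-\xi'|$. Hence the Fourier transform of the right-hand side has $L^1$ norm at most $C\|\widehat{\nabla u}\|_1(1+\|\hat\eta\|_1)\ls\|u\|_{B^{n+1}}$. Integrating along the trajectory gives
\[
\cR\eta(t,x(t))=\theta+O(\theta^2)+o(1)\qquad\text{for }0\le t\le T.
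\]
Since $\rho(0,0)=1$, the continuity equation and \eqref{effective} yield
\[
\log\rho(T,x(T))=-\int_0^T\dv u(t,x(t))\,dt=-\theta^2+O(\theta^{\frac52})+o(1).
\]
Fix $\theta$ small enough. Then $\|\eta(T)\|_\infty\ge\theta^2/4=:c_0$ for all large $J$, which completes the proof.
\end{proof}

\end{document}
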